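\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}

\title[Curves at infinity and rotations]{Curves at infinity of $\mathbf{CP}^2$
and rotations in the Thompson group $T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The monomial action of $SL(2,\Z)$ and the map $P:(x,y)\mapsto(y,\frac{1+y}{x})$
generate a group $H$ of birational automorphisms of $\mathbf{CP}^2$. The main
result of Usnich's paper \cite{U} is that $H$ acts by automorphisms on a
projective limit $X$ of rational surfaces, and that the resulting
representation in $\Pic(X)$ is given by formulas close to those of a cluster
mutation. We give a short proof of this result, formulas included.

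In \cite{U} a class is written by means of a piecewise linear function and
exceptional classes, and the mutation formula is reached through the dual limit
of Picard groups, the indices of non-linearity and two changes of basis. We
record instead the degrees of a class on the curves outside the torus. These
curves are labelled by lattice vectors, and the degrees obey a single balancing
condition. The mutation permutes the curves, except that one enters the torus
and one leaves it. So it permutes all the degrees but one, and balancing
determines the last. The same permutation shows that $H$ acts on $X$. We do not
resolve any birational map, and we neither check nor use the relations of $H$,
which were determined by Blanc \cite{Bl}.

The limit of Picard groups is an idea of Manin \cite{M}, and the system $X$ is
Usnich's. The closest later work is that of Gross, Hacking and Keel
\cite[\S\S3, 5]{GHK}, who realize a mutation as an elementary transformation of
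blown-up toric varieties and describe the classes orthogonal to the boundary as
a lattice of linear relations. Our two lemmas on surfaces are variants of these
ideas. What shortens the proof is to use as coordinates the infinitely near
exceptional curves, which are permuted, rather than their total transforms.

The other theorem of \cite{U} is a presentation of the Thompson group $T$. It
is obtained there by rewriting the presentation of \cite{CFP}, of which that of
\cite{LS} is another form. In the Appendix we prove it from the definition of
$T$, without assuming any presentation. Rotations as generators go back to
\cite{CFP}, and the description of $T$ by fans is used in \cite{U,DL}. Our
intermediate relations are the unbraided analogues of the rotation and square
relations of Genevois, Lonjou and Urech \cite{GLU}. They obtain finitely many of
these by Brown's method, from the simple connectivity of a truncated cube
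complex. Here an induction on fans and one identity between words replace the
topology.

Section 2 describes the curves and the action on them, and Section 3 deduces the
representation. The Appendix is independent of both.

\subsection{Notations}
$\Lambda=\Z^2\setminus\{0\}$, and $S\subset\Lambda$ is the set of primitive
vectors. We put $(a,b)\wedge(a',b')=ab'-ba'$.

$\Gamma=SL(2,\Z)$, and
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ acts by
$(x,y)\mapsto(x^ay^b,x^cy^d)$. As in \cite{U},
\[
C=\begin{pmatrix}-1&1\\-1&0\end{pmatrix},\quad
I=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
U=CI=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
The \emph{mutation} is $\mu=IP:(x,y)\mapsto(\frac{x}{1+y},y)$, so $H$ is
generated by $\Gamma$ and $\mu$. The same letters denote the piecewise linear
bijections
\[
P(a,b)=(b,\min(0,b)-a),\qquad \mu(a,b)=(a-\min(0,b),b).
\]
The bijection $\sigma$ of $\Z^2$ agrees with $\mu$ for $b\neq0$, and
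$\sigma(a,0)=(a-1,0)$.

Besides the basics of toric surfaces \cite{F}, we use two textbook facts about
smooth projective rational surfaces \cite[Ch.~II]{Be}.
\begin{itemize}
\item[(A)] A birational map $Z'\dashrightarrow Z$ is a morphism if its inverse
contracts no curve of $Z$.
\item[(B)] $\Pic(Z)$ is free of some finite rank $r$, and its intersection form
is unimodular of signature $(1,r-1)$.
\end{itemize}

\section{Curves at infinity}

\subsection{The surfaces}
Curves are irreducible, and we identify a curve $B$ with its strict transforms,
that is, with the valuation $\ord_B$ of $\C(x,y)$. Birational maps act on
curves by $\ord_{hB}(f)=\ord_B(f\circ h)$. Put
$\nu(B)=(\ord_Bx,\ord_By)\in\Z^2$.

A smooth complete toric surface has a boundary curve $D_s$, with $\nu(D_s)=s$,
for each ray $s=(a,b)\in S$ of its fan. The surface contains a chart
$\C\times\C^*$ with monomial coordinates $(u,z)$, where $z=x^{-b}y^a$ and
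$D_s=\{u=0\}$. We mark the point $z=-1$ of $D_s$. Blow it up, then blow up the
same point of the strict transform of $D_s$, and so on, and call the $k$-th
exceptional curve $E_{ks}$. A surface obtained from a smooth complete toric
surface by finitely many such blow-ups is \emph{admissible}.

Refining the fan and continuing the blow-ups makes the admissible surfaces a
directed projective system. This is the pro-scheme $X$ of \cite{U}, since the
blow-ups of $\mathbf{CP}^2$ are cofinal in it. By definition
$\Pic(X)=\varinjlim\Pic(Z)$. Every admissible surface contains the torus
$(\C^*)^2$. So the curves of $X$ are the curves of the torus and the \emph{curves
at infinity} $D_s$ ($s\in S$) and $E_w$ ($w\in\Lambda$), and any finite set of
them lies on one admissible surface. We write $E_0$ for the curve $y=-1$ of the
torus.

If $(u,t)$ are local coordinates at the marked point with $D_s=\{u=0\}$, then
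after $k$ blow-ups there are local coordinates $(u/t^k,t)$ in which
$E_{ks}=\{t=0\}$. Taking $t=1+z$ gives
\[
\nu(E_w)=w .
\]
For $s=(\pm1,0)$ we may take $(u,t)=(x^{\pm1},1+y)$. This shows that for every
$a\in\Z$ the curve $E_{(a,0)}$ is $\{y=-1\}$ in the coordinates
$(x(1+y)^{-a},y)$. In other words,
\begin{equation}\label{row}
E_{(a,0)}=\mu^{-a}E_0 .
\end{equation}

\subsection{The action on curves}

\begin{lemma}\label{curves}
The group $H$ permutes the curves of $X$. For $\gamma\in\Gamma$, $s\in S$ and
$w\in\Z^2$ we have
\[
\gamma D_s=D_{\gamma s},\quad \gamma E_w=E_{\gamma w}\ \ (w\ne0),\qquad
\mu D_s=D_{\mu s},\quad \mu E_w=E_{\sigma w}.
\]
\end{lemma}

\begin{proof}
The group $\Gamma$ preserves the torus, and $\gamma$ carries the coordinate $z$
of $D_s$ to that of $D_{\gamma s}$. This settles the case of $\Gamma$.

The map $\mu$ is an automorphism of $\mathbf{P}^1\times(\C^*\setminus\{-1\})$
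preserving $x=0$ and $x=\infty$. So it fixes $D_{(\pm1,0)}$ and permutes the
curves of the torus other than $E_0$. By \eqref{row},
$\mu E_{(a,0)}=E_{(a-1,0)}$.

Let $s=(a,b)$ with $b>0$. In the chart $(u,z)$ the function $y$ is regular and
vanishes on $D_s$. The maps $\mu^{\pm1}$ preserve $y$ and multiply $u$ and $z$ by
powers of $1+y$. Hence $\mu$ is an automorphism of the neighbourhood $y\neq-1$
of $D_s$ in this chart, and is the identity on $D_s$. It therefore lifts to each
blow-up of the marked point, and fixes $D_s$ and all $E_{ks}$.

If $b<0$, the same argument applies to $U\mu:(x,y)\mapsto(x/(1+y^{-1}),y)$. So
$\mu$ acts on $D_s$ and $E_{ks}$ as $U^{-1}$ does, and $U^{-1}(a,b)=(a-b,b)$.
\end{proof}

\section{Representation in the Picard group}

\subsection{Coordinates}
For $\xi\in\Pic(X)$ and a curve $B$ of $X$, compute the degree $\xi\cdot B$ on
any admissible surface carrying both. By the projection formula it does not
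depend on the surface, and it is zero if $B$ is contracted on a surface where
$\xi$ is defined. Introduce
\[
W=\bigoplus_{w\in\Lambda}\Z e_w,\qquad
\widetilde W=W\oplus\bigoplus_{s\in S}\Z d_s,
\]
and the homomorphism $\nu:\widetilde W\to\Z^2$ with $\nu(e_w)=w$ and
$\nu(d_s)=s$. We agree that $e_0=0$.

\begin{lemma}\label{pic}
The map $\xi\mapsto\sum_{s\in S}(\xi\cdot D_s)\,d_s
+\sum_{w\in\Lambda}(\xi\cdot E_w)\,e_w$ is an isomorphism of $\Pic(X)$ onto
$\ker\nu$.
\end{lemma}

\begin{proof}
The ring $\C[x^{\pm1},y^{\pm1}]$ is factorial, and its units are the monomials
up to scalars. So for an admissible $Z$ the group $\Pic(Z)$ is generated by the
curves at infinity of $Z$, and the relations are the divisors of monomials.
Hence a linear form on $\Pic(Z)$ is a family of integers $n_B$, indexed by these
curves, with $\sum n_B\,\nu(B)=0$. By (B), each linear form is the intersection
with a unique class. Pulling the class back extends the family by zeros, so we
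may pass to the limit.
\end{proof}

\subsection{The representation of $H$}

\begin{theorem}\label{main}
The group $H$ acts on $X$ by automorphisms. It therefore acts on the free
abelian group $\Pic(X)=\ker\nu$, preserving the intersection form, which has
signature $(1,\infty)$. An element $\gamma\in\Gamma$ acts by
$d_s\mapsto d_{\gamma s}$, $e_w\mapsto e_{\gamma w}$. The mutation $\mu$ acts as
the restriction of the operator $M$ on $\widetilde W$ given by
\begin{align*}
d_{(a,b)}&\mapsto d_{\mu(a,b)}+\max(b,0)\,e_{(-1,0)},\\
e_{(a,b)}&\mapsto e_{\mu(a,b)}+\max(b,0)\,e_{(-1,0)}\qquad(b\neq0),\\
e_{(a,0)}&\mapsto e_{(a-1,0)}-e_{(-1,0)} .
\end{align*}
In particular the group $V=W\cap\ker\nu$ of classes orthogonal to all $D_s$ is a
representation of $H$.
\end{theorem}

\begin{proof}
Let $h\in H$ and let $Z$ be admissible. For all but finitely many curves $B$ of
$Z$, the curve $h^{-1}B$ is a curve of the torus. By Lemma \ref{curves} the
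remaining ones lie on some admissible $Z'$. Then $h^{-1}:Z\dashrightarrow Z'$
contracts no curve, so $h:Z'\to Z$ is a morphism by (A). These morphisms are
compatible with the projections and with products in $H$, because they are so on
dense open sets. Thus $H$ acts on $X$.

Put $h\xi=(h^{-1})^*\xi$. Pull-back by a birational morphism preserves the
intersection form, whose signature is given by (B), and the projection formula
gives
\[
h\xi\cdot hB=\xi\cdot B .
\]
By Lemma \ref{curves} this is the stated formula for $\Gamma$. It also shows
that $\mu\xi$ and $M\xi$ have the same coefficients, except possibly at
$e_{\sigma(0)}=e_{(-1,0)}$. But $\nu$ sends the right sides of the three
formulas to $(a-b,b)$, $(a-b,b)$ and $(a,0)$, which means that
\begin{equation}\label{shear}
\nu\circ M=U^{-1}\circ\nu .
\end{equation}
So $\mu\xi-M\xi$ is a multiple of $e_{(-1,0)}$ lying in $\ker\nu$, and is zero.
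\end{proof}

The theorem is proved. The next two subsections translate it into the other
forms in which it appears in \cite{U}.

\subsection{Mutations}
For $v=(1,0)$ and $w$ not collinear with $v$, the formula reads
$e_w\mapsto e_{\sigma w}+\max(v\wedge w,0)\,e_{-v}$, while $e_v\mapsto-e_{-v}$.
This is the cluster mutation rule of \cite[\S4.4]{U}.

The operator on $W[q]$ in \cite[\S4.3]{U} is
\[
M_q\,e_{(a,b)}=Me_{(a,b)}-qb\,e_{(-1,0)} .
\]
(For $b<0$ the last term is printed there with the opposite sign, with which $V$
would not be invariant.) The added term vanishes on $V$, so $M_q=M$ on $V[q]$.
By \eqref{shear}, $\nu\circ M_q=
\left(\begin{smallmatrix}1&q-1\\0&1\end{smallmatrix}\right)\circ\nu$. Hence
$M_q$, like $\Gamma$, preserves the pull-back of $\wedge$ to $W[q]$.

\subsection{Piecewise linear functions}
Let $PL$ be the group of functions $\Z^2\to\Z$ that are linear on the cones of
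some fan, and $Lin$ the subgroup of linear ones. To $f\in PL$ corresponds the
toric divisor $\sum f(s)D_s$ on such a fan. Let $\delta_s^k$ be the total
transform of the $k$-th exceptional curve over $D_s$. The usual descriptions of
the Picard groups of a toric surface and of a blow-up give
\[
\Pic(X)=PL/Lin\oplus\bigoplus_{s\in S,\ k\geq1}\Z\delta_s^k .
\]

Follow the multiplicities of these divisors along the curves of $X$. The divisor
$f$ is locally given by a monomial, so it has multiplicity $f(\nu(B))$ along
$B$. Next, $\delta_s^k=\sum_{j\geq k}E_{js}$. Finally $\sum_{a\in\Z}E_{(a,0)}$ is
the divisor of zeros of $1+y$, so its class is that of the poles of $y$, namely
$A(a,b)=\max(0,-b)$. Thus $\sum_{a\leq0}E_{(a,0)}=A-\delta_{(1,0)}^1$ in
$\Pic(X)$. By Lemma \ref{curves}, $\mu^{-1}$ acts by
\begin{gather*}
\delta_s^k\mapsto\delta_{\mu^{-1}s}^k\quad(s\neq(\pm1,0)),\qquad
\delta_{(1,0)}^k\mapsto\delta_{(1,0)}^{k+1},\\
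\delta_{(-1,0)}^k\mapsto\delta_{(-1,0)}^{k-1}\quad(k\geq2),\qquad
\delta_{(-1,0)}^1\mapsto A-\delta_{(1,0)}^1,\\
f\mapsto f\circ\mu-f(1,0)\,\delta_{(1,0)}^1+f(-1,0)\,(A-\delta_{(1,0)}^1).
\end{gather*}
For the last line, note that $\mu^{-1}f-f\circ\mu$ is supported on the curves
$E_{(a,0)}$, with multiplicities $f(a-1,0)-f(a,0)$. Composing with $I$ gives the
formulas of \cite[\S4.2]{U} for $P^{-1}=\mu^{-1}I$.

\section{Appendix. The Thompson group $T$ from rotations}

A \emph{fan} of length $n$ will now be a sequence $\Sigma=(s_1,\dots,s_n)$ in $S$
going once clockwise around the origin, with $s_{i+1}\wedge s_i=1$ for all $i$
modulo $n$. For two fans of equal length, let $[\Sigma',\Sigma]$ be the map which
is linear on the cones of $\Sigma$ and sends $s_i$ to $s_i'$. These maps form the
group $T$ of piecewise linear automorphisms of $\Z^2$. It contains $\Gamma$ and
$P$, and substitution shows that $PCP=I$.

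\begin{theorem}\label{T}
$T=\langle P,C\mid I=PCP,\ C^3=I^4=P^5=(CIP)^7=1,\ I^2C=CI^2\rangle$.
Equivalently, $T$ is generated by $\Gamma$ and $\mu$ with the defining relations
\[
(I^2\mu)^2=U^{-1},\qquad (I^{-1}\mu)^5=1,\qquad (I\mu)^7=1 .
\]
\end{theorem}

The generator $P$ is called $L$ in the Appendix of \cite{U}. Conjugation by
$(a,b)\mapsto(b,a)$ inverts $P$ and $C$, so the first presentation also holds for
their inverses, as in \cite[\S4.4]{U}.

\subsection{All the rotations}
We use two operations on fans, written on the right:
\[
\Sigma\rho=(s_2,\dots,s_n,s_1),\qquad \Sigma\beta=(s_1,\dots,s_n,s_n+s_1).
\]
Together they allow us to insert the sum of any two neighbours. Applying an
operation to both fans does not change $[\Sigma',\Sigma]$.

Any two fans can be made equal by these operations. Indeed, by Euclid's
algorithm, insertions bring into the first fan all vectors of the second. Also,
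a fan containing all vectors of another is obtained from it by insertions and
shifts, because a proper subdivision of a cone $\langle s,s'\rangle$ contains
$s+s'$. (Otherwise $s+s'$ is a positive integer combination of two neighbours
of the subdivision, which can only be $s$ and $s'$.)

Put $\Sigma_4=((-1,0),(0,1),(1,0),(0,-1))$ and $\Sigma_{n+1}=\Sigma_n\beta$. The
\emph{rotations} are $r_n=[\Sigma_n\rho,\Sigma_n]$. In particular $r_4=I^{-1}$
and $r_5=P$.

\begin{lemma}\label{rot}
$T$ is generated by the $r_n$, $n\geq4$, with the defining relations
\begin{equation}\label{rel}
r_n^n=1,\qquad r_n^j=r_{n-1}^j\,r_{n-2}^{1-j}\,r_{n-1}^{j-1}
\quad(n\geq6,\ 2\leq j\leq n-2).
\end{equation}
\end{lemma}

\begin{proof}
For $\Sigma$ of length $n$ put $g(\Sigma)=[\Sigma,\Sigma_n]$. Then
\begin{equation}\label{rules}
g(\Sigma_4)=1,\qquad g(\Sigma\rho)=g(\Sigma)\,r_n,\qquad
g(\Sigma\beta)=g(\Sigma).
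\end{equation}
For $\Theta=(s_1,\dots,s_{n-2})$ and $2\leq j\leq n-2$ we have
\begin{equation}\label{square}
(\Theta\rho^{j-1}\beta\rho^{-j})\,\beta\rho^j=(\Theta\beta\rho^{j-1})\,\beta ,
\end{equation}
since both sides insert $s_{j-1}+s_j$ and $s_{n-2}+s_1$, and begin with $s_j$.
Applying $g$ to \eqref{square} and to $\Sigma\rho^n=\Sigma$ gives \eqref{rel}.

Call a fan \emph{large} if it contains the vectors of $\Sigma_4$, that is, if it
is obtained from $\Sigma_4$ by the operations. Every element of $T$ is
$[\Sigma',\Sigma]=g(\Sigma')g(\Sigma)^{-1}$ with both fans large. So the
rotations generate $T$, by \eqref{rules}.

Let $G$ be the abstract group with the presentation \eqref{rel}. We construct a
function $\phi$ from large fans to $G$ obeying the rules \eqref{rules}, by
induction on the length $n$. Put $\phi(\Sigma_4\rho^k)=r_4^k$. For $n>4$ write
the fan as $\Delta\beta\rho^k$ with $\Delta$ large, and give it the value
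$\phi(\Delta)r_n^k$. As $r_n^n=1$, we only have to check that
$\phi(\Delta')=\phi(\Delta)r_n^j$ whenever $\Delta'\beta=\Delta\beta\rho^j$ with
$0<j<n$.

In this situation the $j$-th and the last vector of $\Delta\beta$ are off the
axes, and each is the sum of its neighbours. Such a vector lies in one closed
quadrant with its neighbours, so it is longer than both. The two vectors are
therefore not neighbours. Hence $2\leq j\leq n-2$, and deleting both leaves a
large fan $\Theta$, for which $\Delta$ and $\Delta'$ are the two brackets in
\eqref{square}. By induction and \eqref{rel},
\[
\phi(\Delta)\,r_n^j=\phi(\Theta)\,r_{n-2}^{j-1}r_{n-1}^{-j}r_n^j
=\phi(\Theta)\,r_{n-1}^{j-1}=\phi(\Delta').
\]

For large fans put $\psi([\Sigma',\Sigma])=\phi(\Sigma')\phi(\Sigma)^{-1}$. This
expression is unchanged when an operation is applied to both fans. Since any two
fans can be made equal, it depends only on the element of $T$. For the same
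reason any product can be written as $[\Sigma'',\Sigma'][\Sigma',\Sigma]$, so
$\psi:T\to G$ is a homomorphism. As $\psi(r_n)=r_n$, it is inverse to the
surjection $G\to T$.
\end{proof}

\subsection{Eliminating the rotations}
Let $G_n$ be the group with generators $r_4,\dots,r_n$ and those relations
\eqref{rel} which involve only them. Fix $n\geq6$ and let $b_j\in G_{n-1}$,
$2\leq j\leq n-2$, be the right side of \eqref{rel}. Thus $G_n$ is obtained from
$G_{n-1}$ by adjoining $r_n$ with $r_n^n=1$ and $r_n^j=b_j$.

\begin{lemma}\label{add}
In $G_{n-1}$ we have $b_{n-j}=b_j^{-1}$, and $b_jb_k=b_{j+k}$ for $j,k\geq2$,
$j+k\leq n-2$.
\end{lemma}

\begin{proof}
Write $p=r_{n-1}$ and $t=r_{n-2}$. The first claim follows from
$p^{n-1}=t^{n-2}=1$. The second is empty unless $n\geq7$, and then we put
$u=r_{n-3}$. The relation $p^i=t^iu^{1-i}t^{i-1}$, used for $i=j+k-1$ and then
for $i=k$ and $i=j$, gives
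\[
t^{1-j}p^{j+k-1}t^{1-k}=(t^ku^{1-k})(u^{1-j}t^{j-1})=p^k\,t^{1-j-k}\,p^j .
\]
Multiply by $p^j$ on the left and by $p^{k-1}$ on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
We start from $G_5=\langle I,P\mid I^4=P^5=1\rangle$, in which we put
$C=P^{-1}IP^{-1}$, and adjoin the rotations one at a time.

For $n=6$ we have $b_2=P^{-2}CP^2$, $b_3=P^{-2}I^2P^2$ and $b_4=b_2^{-1}$. So
the new relations say exactly that $C^3=1$, $I^2C=CI^2$ and
$r_6=P^{-2}C^{-1}I^2P^2$.

For $n=7$, Lemma \ref{add} gives $b_4=b_2^2$, $b_3=b_2^{-2}$ and $b_5=b_2^{-1}$.
So the new relations say exactly that $b_2^7=1$ and $r_7=b_2^4$. Here
$b_2=r_6^2P^{-1}r_6$, and since $P^{-1}C^{-1}=I^{-1}P$,
\begin{equation}\label{seven}
P^2b_2P^{-2}=CP^{-1}C^{-1}I^2=I^{-2}(CIP)I^2 .
\end{equation}
Thus $G_7$ has the first presentation of the theorem.

For $n\geq8$, Lemma \ref{add} gives $b_2b_3=b_5=b_3b_2$ and $b_2^3=b_6=b_3^2$.
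So $r=b_3b_2^{-1}$ satisfies $r^2=b_2$ and $r^3=b_3$. By the same lemma $r^j=b_j$
for all $j$, and $r^n=b_2b_{n-2}=1$. The new relations therefore say only that
$r_n=r$, and $G_n=G_{n-1}$. By Lemma \ref{rot}, $T=G_7$.

For the second form, recall that $C^3=I^4=1$ and $I^2C=CI^2$ are the classical
defining relations of $\Gamma$, and substitute $\mu=IP$. The relation
$(I^2\mu)^2=U^{-1}$ becomes $PI^{-1}P=C^{-1}$, that is, $I=PCP$. Next,
$I^{-1}\mu=P$. Finally the middle term of \eqref{seven} equals
$C(I\mu)^{-1}C^{-1}$, so $(I\mu)^7=1$ is equivalent to $(CIP)^7=1$.
\end{proof}

\end{document}
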